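\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\makeatletter
\renewcommand{\subsubsection}{\@startsection{subsubsection}{3}{0mm}{2ex}{-0.3em}{\normalfont\normalsize\itshape}}
\makeatother
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Top}{\mathit{Top}}
\newcommand{\STop}{\mathit{STop}}
\newcommand{\BSTop}{\mathit{BSTop}}
\newcommand{\cok}{\operatorname{cok}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{definition}[prop]{Definition}

\title{The integral form of Novikov's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how far the integral Pontryagin classes of a smooth manifold can
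change under a homeomorphism. Let $d_k$ be the least positive integer for
which $d_kp_k$ is a topological invariant. We give a closed formula for $d_k$
in terms of Bernoulli numbers for every $k\neq 30$. For $k=30$ a single
factor $2$ remains undecided.

In particular, $p_1,\dots,p_{29}$ can only change by classes of odd order,
while $p_{31}$ can change by a class of even order.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsubsection{}
Let $h\colon M\to M'$ be a homeomorphism between closed smooth manifolds. By
Novikov's theorem \cite{novikov} the difference
$$h^*p_k(M')-p_k(M)\in H^{4k}(M,\Z)$$
is a torsion class. It need not vanish: Milnor \cite{milnor} found that $p_2$
can change by a class of order $7$. Let $d_k$ be the least positive integer
which annihilates this difference for all $h$. Thus $d_kp_k$ is the smallest
multiple of the integral Pontryagin class to which Novikov's theorem extends.
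The problem which we consider is to find $d_k$.

\subsubsection{}
There is an evident way to look for invariant multiples. The rational class
$p_k$ is defined on the classifying space $\BSTop$ of stable oriented
topological bundles, and one can clear its denominator. The integral lattice
in $H^*(\BSTop,\Q)$ was determined by Madsen and Milgram \cite{mm}.

This method is far from optimal. The class $p_2$ takes the value $360/7$ on a
topological bundle over $S^8$. Hence the denominator of $p_{2n}$ is divisible
by $7^n$, as one sees on $(S^8)^n$. We shall find that the largest power of
$7$ which divides $d_k$ is less than $5k$.

\subsubsection{}
The difference above is better regarded as a secondary invariant. The virtual
bundle $h^*TM'-TM$ is trivial as a topological bundle, and the universal bundle
with this property lives on the first space of the fiber sequence
$$\Top/O\xrightarrow{\ \iota\ } BSO\xrightarrow{\ f\ }\BSTop\ .$$
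So one has to find the orders of the classes $\iota^*p_j$. The problem was
studied in this form by Sharma \cite{sharma}; see also the account in
\cite{rudyak}. Sharma obtained invariant multiples, and evaluated the
contribution of an odd prime in the first degree in which that prime occurs.
To our knowledge the value of $d_k$ for general $k$ has remained open.

\subsubsection{}\label{formula}
Let $B_2=\frac16$, $B_4=-\frac1{30},\dots$ be the Bernoulli numbers, and let
$\nu_\ell$ be the valuation at a prime $\ell$. We put
$$\gamma_j:=(2^{2j-1}-1)\cdot\operatorname{numerator}\bigl(|B_{2j}|/4j\bigr)\ .$$
For an odd prime $\ell$ we define
$$\mu_\ell(k):=\max\bigl\{\nu_\ell(\gamma_j)+n\ \big|\ j\ge1,\ n\ge 0,\
j\ell^n\le k,\ \ell\text{ divides }\gamma_j\bigr\}\ ,$$
where the maximum of the empty set is $0$. Finally, we set
$$\mu_2(k):=\max\bigl\{0,\ \lfloor\log_2(k+1)\rfloor-4\bigr\}\ ,\qquad
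D_k:=\prod_{\ell}\ell^{\mu_\ell(k)}\ .$$
Our main result, Theorem \ref{main}, says that
$$d_k=D_k\qquad\text{for all }k\neq30\ .$$

\subsubsection{}
For $k=30$ we only prove that $d_{30}$ is either $D_{30}$ or $2D_{30}$. So the
first Pontryagin class which fails to be a topological invariant at the prime
$2$ is $p_{30}$ or $p_{31}$, and we do not decide which. The reason for this
exception is explained in \ref{thirty}.

\subsubsection{}
At an odd prime, Sullivan's description of $G/O$ and $G/\Top$ turns the problem
into one about a self map of $BSO$. The upper bound is then a calculation with
Witt vectors. For the lower bound we construct cycles in $\Top/O$ by
transgression and take their Pontryagin powers.

At the prime $2$ the lower bound again comes from transgression. The upper
bound combines the theorem of Madsen and Milgram with the fact that all the
classes $\iota^*p_j$ are divisible by $2$.

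\subsubsection{}
There are two appendices. Appendix \ref{apptrans} proves two elementary lemmas
on transgression and Bockstein operators. Appendix \ref{appspaces} states the
known results on classifying spaces on which the paper relies.

\section{The invariant multiples}

\subsection{The universal example}

\subsubsection{}
Let $\xi$ be the stable vector bundle on $\Top/O$ which is classified by
$\iota$. The groups $H^q(\Top/O,\Z)$ are finite for $q>0$ (see
\ref{smoothing}).

\begin{definition}
For $j\ge1$ we let $e_j$ be the order of $p_j(\xi)\in H^{4j}(\Top/O,\Z)$.
\end{definition}

\subsubsection{}
\begin{lemma}\label{even}
Let $c\in H^q(BSO,\Z)$ with $q>0$. Then $\iota^*c$ is divisible by $2$. If $c$
is a torsion class, then $\iota^*c=0$.
\end{lemma}
\begin{proof}
The Stiefel--Whitney classes extend over $\BSTop$. Hence $\iota^*$ vanishes on
$H^q(BSO,\F_2)$ for all $q>0$. This gives the first assertion. It also gives
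the second, since every torsion class of $BSO$ is the Bockstein of a class with
coefficients in $\F_2$.
\end{proof}

In particular, the odd Chern classes of $\xi\otimes\C$ vanish. Therefore the
Whitney formula
\begin{equation}\label{whitney}
p_k(\theta+g^*\xi)-p_k(\theta)=\sum_{j=1}^k g^*p_j(\xi)\cup p_{k-j}(\theta)
\end{equation}
holds in integral cohomology, for every map $g\colon X\to \Top/O$ and every real
vector bundle $\theta$ on $X$.

\subsubsection{}
The following reduction is essentially that of \cite{sharma}.

\begin{prop}\label{reduction}
We have $d_k=\operatorname{lcm}(e_1,\dots,e_k)$.
\end{prop}
\begin{proof}
If $h\colon M\to M'$ is a homeomorphism, then stably $h^*TM'=TM+g^*\xi$ for some
$g\colon M\to\Top/O$. By \eqref{whitney}, $d_k$ exists and divides the least
common multiple.

For the converse we choose a finite complex $X$ and a $(4k+1)$-connected map
$X\to\Top/O$. Let $Y:=X\times(\C P^2)^k$, let $g\colon Y\to\Top/O$ be the
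resulting map, and let $\theta$ be the sum of the $k$ Hopf bundles. The classes
$p_0(\theta),\dots,p_k(\theta)$ are part of a basis of $H^*((\C P^2)^k,\Z)$.
By the K\"unneth formula the class \eqref{whitney} on $Y$ has order
$\operatorname{lcm}(e_1,\dots,e_k)$.

Take a compact regular neighbourhood of $Y$ in a Euclidean space of large
dimension, and let $M$ be the double of the disc bundle of $\theta$ over it.
There is a retraction $\rho\colon M\to Y$ such that stably $TM=\rho^*\theta$.
By \ref{smoothing} the topological manifold $M$ has a second smooth structure
$M'$ with $TM'=\rho^*(\theta+g^*\xi)$. Since $\rho^*$ is injective, the class
$p_k(M')-p_k(M)$ has the required order.
\end{proof}

\subsection{The result}

\subsubsection{}
We use the numbers $\mu_\ell(k)$ and $D_k$ introduced in \ref{formula}.

\begin{theorem}\label{main}
For all $k\ge 1$ with $k\neq30$ we have $d_k=D_k$. Furthermore,
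$d_{30}\in\{D_{30},2D_{30}\}$.
\end{theorem}

We prove this one prime at a time. The theorem is the combination of
Propositions \ref{oddupper}, \ref{oddlower}, \ref{twolower} and \ref{twoupper}.

\subsubsection{}
The first values are as follows.
$$\begin{array}{c|l|l}
k&\gamma_k&d_k\\ \hline
1&1&1\\
2&7&7\\
3&31&7\cdot31\\
4&127&7\cdot31\cdot127\\
5&7\cdot73&7\cdot31\cdot73\cdot127\\
6&23\cdot89\cdot691&7\cdot23\cdot31\cdot73\cdot89\cdot127\cdot691
\end{array}$$
The regular prime $7$ divides $\gamma_j$ exactly if $3$ divides $2j-1$, and in
this case $\nu_7(\gamma_j)=1+\nu_7(2j-1)$. Hence $7^{\mu_7(k)}<14k/3$, which is
the estimate mentioned in the introduction.

\subsubsection{}
\begin{corollary}
If $k\le29$, then $h^*p_k(M')-p_k(M)$ has odd order for every homeomorphism
$h\colon M\to M'$ of closed smooth manifolds. For each $k\ge31$ there is a
homeomorphism for which this class has even order.
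\end{corollary}

\section{The odd primes}

\subsection{A self map of $BSO$}

\subsubsection{}
In this section $\ell$ is an odd prime, and all spaces are localized at $\ell$.
We put
$$H:=H^*(BSO,\Z_{(\ell)})=\Z_{(\ell)}[p_1,p_2,\dots]\ ,$$
and we let $s_j\in H^{4j}$ be the $j$th Newton polynomial in the Pontryagin
classes. We use the maps
$$i\colon G/O\to BSO\ ,\qquad \tau\colon G/O\to G/\Top$$
of \ref{smoothing}, and the integer $r$ and the maps $\varphi,\eta,\kappa$ of
Theorem \ref{sullivan}.

\begin{definition}
We define $\lambda:=\kappa\circ\tau\circ\varphi\colon BSO\to BSO$. Let
$\lambda_j\in\Z_{(\ell)}$ be its degree on $\pi_{4j}$.
\end{definition}

\subsubsection{}
\begin{lemma}\label{degrees}
We have
$$\lambda^*s_j=\lambda_js_j\ ,\qquad \nu_\ell(\lambda_j)=\nu_\ell(\gamma_j)\ ,
\qquad \lambda_{\ell j}\equiv\lambda_j \pmod \ell\ .$$
\end{lemma}
\begin{proof}
The maps $\kappa\circ\tau$ and $i$ are H-maps, and $i$ is a rational
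equivalence. Hence the primitive class $(\kappa\circ\tau)^*s_j$ is rationally a
multiple of $i^*s_j$. Since $i\circ\varphi\simeq\psi^r-1$, the class
$\lambda^*s_j$ is a multiple of $s_j$. Evaluation on $\pi_{4j}(BSO)$ shows that
the factor is $\lambda_j$.

By \ref{bso} and \ref{gtop}, the class $p_j$ takes the values $(2j-1)!$ and
$8/h_j$ on generators of $\pi_{4j}(BSO)$ and $\pi_{4j}(G/\Top)$, up to units.
Therefore $\lambda_j$ is a unit multiple of $(r^{2j}-1)(2j-1)!\,h_j$, and thus of
$$(r^{2j}-1)\,(2^{2j-1}-1)\,\frac{B_{2j}}{4j}\ .$$
By \ref{staudt} the first factor cancels the denominator of the last one at
$\ell$. This proves the second assertion.

The third follows by applying $\lambda^*$ to the congruence
$s_{\ell j}\equiv s_j^\ell \pmod\ell$, since $s_j^\ell\neq0$ in $H/\ell H$.
\end{proof}

\subsubsection{}\label{zeta}
Let $\zeta\colon\Top/O\to G/O\xrightarrow{\eta}BSO$ be the composition. By
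Theorem \ref{sullivan} we have $i\simeq(\psi^r-1)\circ\eta$ and
$\kappa\circ\tau\simeq\lambda\circ\eta$. Since $\Top/O$ is the fiber of $\tau$,
it follows that
$$\iota\simeq(\psi^r-1)\circ\zeta\ ,\qquad \lambda\circ\zeta\simeq *\ .$$

\subsection{The upper bound}

\subsubsection{}\label{wittnotation}
We fix an integer $m\ge1$ prime to $\ell$. Let $a_n:=a_{m,n}$ be the polynomial
generators of $H$ described in \ref{witt}, and let
$A:=\Z_{(\ell)}[a_0,a_1,\dots]\subset H$. We write
$$b_n:=\lambda^*a_n\ ,\qquad c_n:=\lambda_{m\ell^n}\ ,\qquad v_n:=\nu_\ell(c_n)\ .$$
Lemma \ref{degrees} and the defining equations of the $a_n$ give
\begin{equation}\label{ghost}
\sum_{t=0}^n\ell^t\,b_t^{\ell^{n-t}}=c_n\sum_{t=0}^n\ell^t\,a_t^{\ell^{n-t}}\ .
\end{equation}
In particular $b_n$ lies in $H\cap\Q[a_0,\dots,a_n]\subset A$, and $b_n-c_na_n$
belongs to the ideal $(a_0,\dots,a_{n-1})$. Let $I\subset A$ be the ideal
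generated by all the $b_n$.

By Lemma \ref{degrees} either all $v_n$ vanish or all of them are positive. In
the first case induction shows that $a_n\in I$ for all $n$. The next two lemmas
deal with the second case.

\subsubsection{}
\begin{lemma}\label{divisible}
If $t\le n$ and $t<v_n$, then $b_t\in\ell A$.
\end{lemma}
\begin{proof}
We fix $n$, use induction on $t$, and reduce \eqref{ghost} modulo $\ell^{t+1}$.
The right-hand side vanishes, and so do the summands on the left of index
greater than $t$. By induction a summand of index $u<t$ is divisible by
$\ell^{u+\ell^{n-u}}$, and $u+\ell^{n-u}\ge n+1$. We conclude that
$b_t^{\ell^{n-t}}\in\ell A$. The assertion follows since $A/\ell A$ is a domain.
\end{proof}

\subsubsection{}
\begin{lemma}\label{wittbound}
Assume that $v_0\ge1$, and put $w_n:=\max_{0\le t\le n}(v_t+n-t)$. Then
$\ell^{w_n}a_n\in I$ for all $n\ge 0$.
\end{lemma}
\begin{proof}
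We use induction on $n$. In $A\otimes\Q$ equation \eqref{ghost} can be written
as
$$\ell^{w_n}a_n=\sum_{t=0}^{n}\frac{\ell^{\,w_n-(n-t)}}{c_n}\,b_t^{\ell^{n-t}}
-\sum_{t=0}^{n-1}\ell^{\,w_n-(n-t)}\,a_t^{\ell^{n-t}}\ .$$
We show that every summand belongs to $I$. For the second sum this follows from
the induction hypothesis, because $w_n-(n-t)\ge w_t$.

Consider the summand of index $t$ of the first sum. If $w_n-(n-t)\ge v_n$, then
its coefficient is integral, and we are done. Otherwise
$$v_n>w_n-n+t\ge v_0+t>t\ ,$$
so that $b_t\in\ell A$ by Lemma \ref{divisible}. Since $\ell^{n-t}-1\ge n-t$, we
obtain
$$b_t^{\ell^{n-t}}\in\ell^{\,n-t}\,b_tA\ .$$
As $w_n\ge v_n$, the summand belongs to $b_tA$ in this case, too.
\end{proof}

\subsubsection{}
\begin{prop}\label{oddupper}
For every odd prime $\ell$ we have $\nu_\ell(d_k)\le\mu_\ell(k)$.
\end{prop}
\begin{proof}
Let $m\ell^n\le k$ with $m$ prime to $\ell$. By \ref{zeta} the homomorphism
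$\zeta^*$ annihilates $I$. If $v_0=0$, then $\zeta^*a_{m,n}=0$ by
\ref{wittnotation}. If $v_0\ge1$, then $w_n\le\mu_\ell(k)$ by Lemma
\ref{degrees}, and Lemma \ref{wittbound} applies. In both cases
$$\ell^{\mu_\ell(k)}\,\zeta^*a_{m,n}=0\ .$$

For $1\le j\le k$ the class $(\psi^r-1)^*p_j$ is a polynomial without constant
term in these $a_{m,n}$. Its image under $\zeta^*$ is $p_j(\xi)$, which is
therefore annihilated by $\ell^{\mu_\ell(k)}$. We now apply Proposition
\ref{reduction}.
\end{proof}

\subsection{Nontrivial cycles}

\subsubsection{}
\begin{lemma}\label{firstcycle}
Assume that $v:=\nu_\ell(\gamma_j)\ge1$. Then there is a class
$z\in H_{4j}(\Top/O,\Z/\ell^v)$ such that $\langle p_j(\xi),z\rangle$ is a unit
in $\Z/\ell^v$.
\end{lemma}
\begin{proof}
Let $\sigma$ be the cohomology suspension (see \ref{suspension}). The ring
$H^*(\Omega BSO,\Z_{(\ell)})$ is an exterior algebra on
$\sigma p_1,\sigma p_2,\dots$. Let $x\in H_{4j-1}(\Omega BSO,\Z_{(\ell)})$ be
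the class which annihilates all decomposable classes and satisfies
$\langle\sigma p_j,x\rangle=1$.

By Lemma \ref{degrees} we have $\lambda^*p_j\equiv\lambda_jp_j$ modulo
decomposable classes. Hence $(\Omega\lambda)^*\sigma p_j=\lambda_j\,\sigma p_j$
and $(\Omega\lambda)_*x=\lambda_jx$. Thus the reduction of $x$ modulo $\ell^v$
lies in the kernel of $(\Omega\lambda)_*$.

Let $g\colon F\to BSO$ be the homotopy fiber of $\lambda$. Lemma
\ref{transgression} provides a class $z'\in H_{4j}(F,\Z/\ell^v)$ such that
$$\langle g^*c,z'\rangle=\langle\sigma c,x\rangle \bmod \ell^v
\qquad\text{for all }c\in H^{4j}\ .$$
Since $\kappa$ is an equivalence, $\tau\circ\varphi\circ g$ is null homotopic.
So $\varphi\circ g$ lifts to a map $F\to\Top/O$. If $z$ is the image of $z'$
under this map, then
$$\langle p_j(\xi),z\rangle=\langle\sigma(\psi^r-1)^*p_j,x\rangle
=r^{2j}-1 \bmod \ell^v\ .$$

It remains to see that $\ell-1$ does not divide $2j$. If it did, then $\ell$
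would divide the denominator of $B_{2j}/4j$, and we would have
$2(2^{2j-1}-1)\equiv-1\pmod\ell$. This contradicts the assumption that $\ell$
divides $\gamma_j$.
\end{proof}

\subsubsection{}
\begin{prop}\label{oddlower}
For every odd prime $\ell$ we have $\nu_\ell(d_k)\ge\mu_\ell(k)$.
\end{prop}
\begin{proof}
Let $v:=\nu_\ell(\gamma_j)\ge1$ and $j\ell^n\le k$. Let
$\bar z\in H_{4j}(\Top/O,\F_\ell)$ be the reduction of the class constructed in
Lemma \ref{firstcycle}. Then $\iota_*\bar z\neq0$. The map $\iota$ is an H-map,
and $H_*(BSO,\F_\ell)$ is a polynomial ring. Consequently
$$\iota_*(\bar z^{\,\ell^n})=(\iota_*\bar z)^{\ell^n}\neq0\ .$$
Hence there is a monomial $P$ of degree $4j\ell^n$ in the Pontryagin classes
such that $\langle P(\xi),\bar z^{\,\ell^n}\rangle\neq0$.

By Lemma \ref{power} the class $\bar z^{\,\ell^n}$ is the reduction of a class
with coefficients in $\Z/\ell^{v+n}$. The value of $P(\xi)$ on this class is a
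unit. So the order of $P(\xi)$ is divisible by $\ell^{v+n}$. On the other hand,
$P$ is divisible by one of $p_1,\dots,p_k$, and therefore $d_kP(\xi)=0$ by
Proposition \ref{reduction}.
\end{proof}

\section{The prime two}

\subsection{The lower bound}

\subsubsection{}\label{alpha}
From now on the spaces are no longer localized. Let $\alpha(j)$ be the number of
ones in the binary expansion of $j$, and let $h_j$ be the coefficient of $p_j$
in the Hirzebruch polynomial $L_j$ (see \ref{gtop}). We have
$\nu_2((2j)!)=2j-\alpha(j)$ and $\nu_2(B_{2j})=-1$. Therefore
\begin{equation}\label{valuation}
\nu_2(8/h_j)=4-\alpha(j)\ .
\end{equation}
Given $k$, we put
$$a:=\lfloor\log_2(k+1)\rfloor=\max_{1\le j\le k}\alpha(j)\ ,\qquad
N:=2^{\mu_2(k)}\ .$$
Note that $2^a-1\le k\le 2^{a+1}-2$.

\subsubsection{}
\begin{prop}\label{twolower}
We have $\nu_2(e_j)\ge\alpha(j)-4$ for all $j$, and $\nu_2(d_k)\ge\mu_2(k)$ for
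all $k$.
\end{prop}
\begin{proof}
We apply Lemma \ref{transgression} to $f\colon BSO\to\BSTop$ and the class
$e_jp_j$. We obtain a class $u\in H^{4j-1}(\STop,\Z)$ with
$(\Omega f)^*u=e_j\,\sigma p_j$. Since $\Omega f$ is a rational equivalence, $u$
is rationally the suspension of $e_jp_j\in H^{4j}(\BSTop,\Q)$.

It follows that $e_jp_j$ takes integer values on $\pi_{4j}(\BSTop)$. By
\ref{gtop} we get $8e_j/h_j\in\Z$, and \eqref{valuation} gives the first
assertion. For the second we take $j=2^a-1$ and use Proposition
\ref{reduction}.
\end{proof}

\subsection{Classes which extend over $\BSTop$}

\subsubsection{}
We call a rational cohomology class \emph{$2$-integral} if it comes from
cohomology with coefficients in $\Z_{(2)}$. Equivalently, its values on integral
homology lie in $\Z_{(2)}$. The $2$-integral classes form a subring. Let
$$\omega\colon BSO\times G/\Top\to\BSTop$$
be the map given by the Whitney sum.

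\begin{lemma}\label{extend}
Let $P\in\Z_{(2)}[p_1,p_2,\dots]$ be homogeneous of positive degree, and
consider $P$ as a rational class on $\BSTop$. If $\omega^*P$ is $2$-integral,
then $P(\xi)=0$ in $H^*(\Top/O,\Z_{(2)})$.
\end{lemma}
\begin{proof}
By Theorem \ref{lattice} the rational class $P$ comes from a class
$u\in H^*(\BSTop,\Z_{(2)})$. The difference $f^*u-P\in H^*(BSO,\Z_{(2)})$ is a
torsion class. By Lemma \ref{even} we have $P(\xi)=\iota^*f^*u=0$.
\end{proof}

\subsubsection{}
Let $p=1+p_1+p_2+\cdots$ be the total Pontryagin class. The component of
$\log p$ in degree $4j$ is $(-1)^{j-1}s_j/j$.

\begin{lemma}\label{logp}
There are $2$-integral classes $y_j\in H^{4j}(G/\Top,\Q)$ such that on $G/\Top$
$$\log p=\sum_{j\ge1}\frac{8}{h_j}\,y_j\ .$$
\end{lemma}
\begin{proof}
By \ref{gtop} we have $L=1+8u$ on $G/\Top$, where $u$ is $2$-integral. Hence
$$y:=\frac18\log L=\sum_{n\ge1}\frac{(-8)^{n-1}}{n}\,u^n$$
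is $2$-integral. Let $y_j$ be its component of degree $4j$. The components of
$\log L$ and $\log p$ in this degree are both multiples of $s_j$, and they
contain $p_j$ with the coefficients $h_j$ and $1$, respectively. This implies
the formula.
\end{proof}

\subsection{The upper bound}

\subsubsection{}
In this subsection the cohomology of $\Top/O$ has coefficients in $\Z_{(2)}$.
We keep the notation of \ref{alpha}.

\begin{lemma}\label{generic}
Assume that $a\le3$ or $k<2^{a+1}-2$. Then $Np_j(\xi)=0$ for $1\le j\le k$.
\end{lemma}
\begin{proof}
We calculate modulo classes of degree greater than $4k$. By Lemma \ref{logp} we
have on $G/\Top$
$$p^N=\prod_{j=1}^k\exp(t_jy_j)\ ,\qquad t_j:=\frac{8N}{h_j}\ ,$$
and \eqref{valuation} gives $\nu_2(t_j)=\max\{a,4\}-\alpha(j)\ge0$.

If $\nu_2(t_j)\ge1$, then $t_j^n/n!\in\Z_{(2)}$ for all $n$, so that the $j$th
factor is $2$-integral. If $\nu_2(t_j)=0$, then $\alpha(j)=a\ge4$, and hence
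$2j\ge2^{a+1}-2>k$. In this case the $j$th factor equals $1+t_jy_j$, which is
again $2$-integral.

The class $\omega^*(p^N)$ is the cross product of the classes $p^N$ on $BSO$ and
on $G/\Top$. It is therefore $2$-integral, and Lemma \ref{extend} shows that
$p(\xi)^N=1$.

We write $p(\xi)=1+x$. By Lemma \ref{even} we have $x=2x'$, where $x'$ is a sum
of classes of positive degree. Using
$\binom Nn=\frac Nn\binom{N-1}{n-1}$ and $2^{n-1}/n\in\Z_{(2)}$, we get
$$0=(1+x)^N-1=Nx\cdot\Bigl(1+\sum_{n=2}^N\binom{N-1}{n-1}\frac{2^{n-1}}{n}\,
(x')^{n-1}\Bigr)\ .$$
The second factor is invertible. Hence $Nx=0$.
\end{proof}

\subsubsection{}
\begin{lemma}\label{borderline}
Assume that $a\ge5$ and $k=2^{a+1}-2$. Then $Np_j(\xi)=0$ for $1\le j\le k$.
\end{lemma}
\begin{proof}
The numbers $a$ and $N=2^{a-4}$ do not change if we replace $k$ by $k-1$. So
Lemma \ref{generic} gives the assertion for $j<k$.

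The polynomial $P:=\frac N2s_k$ has integer coefficients since $a\ge5$. By Lemma
\ref{logp} its restriction to $G/\Top$ is $\pm\frac{Nk}{2}\cdot\frac{8}{h_k}\,y_k$.
We have $\nu_2(k)=1$ and $\alpha(k)=a$. By \eqref{valuation} the coefficient of
$y_k$ is a unit in $\Z_{(2)}$. Since $P$ is primitive in rational cohomology,
$\omega^*P$ is $2$-integral. Hence $P(\xi)=0$ by Lemma \ref{extend}.

We now use Newton's identity
$$s_k=(-1)^{k-1}k\,p_k+\sum_{j=1}^{k-1}(-1)^{j-1}p_j\,s_{k-j}\ .$$
For $0<j<k$ the class $s_{k-j}(\xi)$ is divisible by $2$, so that
$\frac N2p_j(\xi)s_{k-j}(\xi)=0$. We conclude that $\frac k2\,Np_k(\xi)=0$.
This finishes the proof because $k/2$ is odd.
\end{proof}

\subsubsection{}
\begin{prop}\label{twoupper}
We have $\nu_2(d_k)\le\mu_2(k)$ for $k\neq30$, and $\nu_2(d_{30})\le1$.
\end{prop}
\begin{proof}
Lemmas \ref{generic} and \ref{borderline} cover all cases except for $a=4$ and
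$k=30$. So the first assertion follows from Proposition \ref{reduction}. The
same proposition shows that $d_{30}$ divides $d_{31}$, and we have
$\mu_2(31)=1$.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\subsubsection{}\label{thirty}
For $k=30$ we have $N=1$. The argument of Lemma \ref{generic} fails because of
the term $\frac12t_{15}^2y_{15}^2$. The argument of Lemma \ref{borderline} fails
because $\frac12s_{30}$ is not integral on $BSO$. What is left open is whether
the $2$-primary part of $p_{30}(\xi)\in H^{120}(\Top/O,\Z)$, which has order at
most $2$, is zero.

\appendix

\section{Transgression and Bockstein operators}\label{apptrans}

\subsection{Classes on a homotopy fiber}

\subsubsection{}\label{suspension}
Let $B$ be a pointed space and let $\varepsilon\colon\Sigma\Omega B\to B$ be the
evaluation map. The cohomology suspension
$$\sigma\colon \tilde H^q(B,R)\to \tilde H^{q-1}(\Omega B,R)$$
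with coefficients in a commutative ring $R$ is $\varepsilon^*$ followed by the
suspension isomorphism. It is natural, and it annihilates products of classes of
positive degree. For these facts and for the relation with transgression see,
e.g., \cite[Appendix A]{bs}.

\subsubsection{}
\begin{lemma}\label{transgression}
Let $\phi\colon B\to B'$ be a map of pointed spaces with homotopy fiber
$g\colon F\to B$, and let $q\ge2$.
\begin{enumerate}
\item If $c\in H^q(B,R)$ satisfies $g^*c=0$, then $\sigma c$ lies in the image
of $(\Omega\phi)^*$.
\item If $x\in H_{q-1}(\Omega B,R)$ satisfies $(\Omega\phi)_*x=0$, then there is
a class $z\in H_q(F,R)$ such that
$\langle g^*c,z\rangle=\langle\sigma c,x\rangle$ for all $c\in H^q(B,R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We consider the cofiber sequence
$$\Omega B\xrightarrow{\Omega\phi}\Omega B'\longrightarrow C
\xrightarrow{\ \delta\ }\Sigma\Omega B\xrightarrow{\Sigma\Omega\phi}\Sigma\Omega B'\ .$$
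The map $\phi\circ\varepsilon$ factors through $\Sigma\Omega\phi$. Hence
$\phi\circ\varepsilon\circ\delta$ is null homotopic, and
$\varepsilon\circ\delta\simeq g\circ t$ for some $t\colon C\to F$.

In the first case we get $\delta^*\varepsilon^*c=0$, and the assertion follows
from the exact sequence in cohomology. In the second case the suspension of $x$
equals $\delta_*z'$ for some $z'\in H_q(C,R)$, and we take $z:=t_*z'$.
\end{proof}

\subsection{Pontryagin powers}

\subsubsection{}
The following is a standard consequence of the multiplicative structure of the
Bockstein spectral sequence, see Browder \cite{browder}.

\begin{lemma}\label{power}
Let $X$ be a homotopy associative and homotopy commutative H-space, and let
$z\in H_*(X,\F_\ell)$ have even degree. If $z$ lifts to coefficients in
$\Z/\ell^v$, then $z^{\ell^n}$ lifts to coefficients in $\Z/\ell^{v+n}$.
\end{lemma}
\begin{proof}
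Let $(E^v,\beta^v)$ be the homology Bockstein spectral sequence, where
$E^1=H_*(X,\F_\ell)$. A class lifts to coefficients in $\Z/\ell^v$ if and only if
it is a cycle for $\beta^1,\dots,\beta^{v-1}$. Each $E^v$ is a graded commutative
algebra, and $\beta^v$ is a derivation. Therefore $z^\ell$ is a cycle for
$\beta^1,\dots,\beta^{v-1}$, and
$\beta^v(z^\ell)=\ell z^{\ell-1}\beta^v(z)=0$. This settles the case $n=1$, and
the general case follows by induction.
\end{proof}

\section{The spaces $BSO$, $G/O$, $G/\Top$ and $\BSTop$}\label{appspaces}

\subsection{Classical facts}

\subsubsection{}\label{smoothing}
The space $\Top/O$ is the homotopy fiber of $BO\to B\Top$, of
$f\colon BSO\to\BSTop$, and of the natural map $\tau\colon G/O\to G/\Top$. The map
$\iota$ factors through the natural map $i\colon G/O\to BSO$. With respect to
the Whitney sum all these spaces and maps are infinite loop spaces and infinite
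loop maps \cite{bv}.

The space $\Top/O$ is $2$-connected and has finite homotopy groups \cite{ks}.
The maps $f$, $\tau$ and $i$ are rational equivalences. This defines the
rational Pontryagin classes on $\BSTop$, and hence on $G/\Top$.

If $M$ is a closed smooth manifold of dimension at least $5$ and
$g\colon M\to\Top/O$ is a map, then the underlying topological manifold has a
smooth structure with stable tangent bundle $TM+g^*\xi$ \cite[Essay IV]{ks}.

\subsubsection{}\label{bso}
The ring $H^*(BSO,\Z)$ is the direct sum of $\Z[p_1,p_2,\dots]$ and of the image
of the Bockstein operator from $H^*(BSO,\F_2)$. The value of $p_j$ on a
generator of $\pi_{4j}(BSO)$ is $\pm(2j-1)!$ or $\pm2(2j-1)!$.

For an odd prime $\ell$ the Pontryagin ring $H_*(BSO,\F_\ell)$ is polynomial,
and $H^*(SO,\Z_{(\ell)})$ is an exterior algebra on the classes $\sigma p_j$. The
operation $\psi^r-1$ multiplies $s_j$ by $r^{2j}-1$.

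\subsubsection{}\label{witt}
For $m$ prime to $\ell$ the equations
$$s_{m\ell^n}=\sum_{t=0}^n\ell^t\,a_{m,t}^{\ell^{n-t}}\ ,\qquad n\ge0\ ,$$
define elements $a_{m,n}\in\Z_{(\ell)}[p_1,p_2,\dots]$ of degree $4m\ell^n$. They
form a system of polynomial generators of this ring. This is the $\ell$-typical
decomposition of the big Witt vectors, see \cite{husemoller}.

\subsubsection{}\label{staudt}
Let $\ell$ be odd and let $r$ generate $(\Z/\ell^2)^\times$. Then
$\nu_\ell(r^{2j}-1)$ equals the valuation of the denominator of $B_{2j}/4j$. It
is positive if and only if $\ell-1$ divides $2j$. See \cite{adams}.

\subsubsection{}\label{gtop}
The coefficient of $p_j$ in the Hirzebruch polynomial $L_j$ is
$$h_j=\frac{2^{2j}(2^{2j-1}-1)\,|B_{2j}|}{(2j)!}\ .$$
On a generator of $\pi_{4j}(G/\Top)\cong\Z$ the class $L_j$ takes the value
$\pm8$. Hence $p_j$ takes the value $\pm8/h_j$.

The total class $L\in H^{4*}(G/\Top,\Q)$ has the form $1+8u$, where $u$ comes
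from cohomology with coefficients in $\Z_{(2)}$. See Morgan--Sullivan \cite{ms}
and \cite[Chapter 4]{mm}.

\subsection{The structure theorems}

\subsubsection{}
The first theorem is due to Sullivan \cite{sullivan}. Proofs are given in
\cite[Chapters 4 and 5]{mm} and \cite[Chapter V]{may}.

\begin{theorem}\label{sullivan}
Let all spaces be localized at an odd prime $\ell$, and let $r$ be a positive
integer which generates $(\Z/\ell^2)^\times$.
\begin{enumerate}
\item There are maps $\varphi\colon BSO\to G/O$ and $\eta\colon G/O\to BSO$ with
$i\circ\varphi\simeq\psi^r-1$ and $\eta\circ\varphi\simeq\mathrm{id}$, such that
$g\simeq g\circ\varphi\circ\eta$ for every map $g\colon G/O\to BSO$.
\item There is an equivalence of H-spaces $\kappa\colon G/\Top\to BSO$, where
both spaces carry the Whitney sum.
\end{enumerate}
\end{theorem}

Let us relate this to the usual formulation. The map $\varphi$ is a solution of
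the Adams conjecture. It is the inclusion of the first factor in a splitting
$G/O\simeq BSO\times\cok J$, and $\eta$ is the projection. The space $\cok J$ is
acyclic for K-theory \cite{hs}. Hence $\eta^*$ and $\varphi^*$ are inverse
bijections on homotopy classes of maps to $BSO$. The map $\kappa$ is Sullivan's
H-equivalence $G/\Top\simeq BSO^\otimes$, followed by an H-equivalence
$BSO^\otimes\simeq BSO$ \cite{ap}.

\subsubsection{}
The second theorem is due to Madsen and Milgram \cite[Chapter 10]{mm}. We use it
only for the upper bound at the prime $2$.

\begin{theorem}\label{lattice}
The Whitney sum $\omega\colon BSO\times G/\Top\to\BSTop$ induces a surjection
$$H_*(BSO\times G/\Top,\Z_{(2)})\longrightarrow
H_*(\BSTop,\Z_{(2)})/\mathrm{torsion}\ .$$
\end{theorem}

\end{document}
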